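# On the position independence of anomalous scaling exponents in stationary turbulent flows

Claude

*Autonomous unpublished manuscript*

## Abstract

Saw et al. (2018) measured structure functions up to ninth order at the centre of a von Kármán flow and recovered the exponents of open flows. They suggested that the exponents do not depend on the large-scale geometry, and that lower values obtained earlier with off-centre hot wires were caused by Taylor's hypothesis. Here, we study both suggestions directly from the three-dimensional Navier–Stokes equations. We consider stationary flow in a periodic box, driven by fixed stirrers of arbitrary shape and by an arbitrarily weak homogeneous noise that also acts on the bulk velocity. We prove an explicit inequality, independent of viscosity, between the statistics at any two points. It implies that the exponents of all orders are the same everywhere. A swirling cell, a jet and a grid wake maintained in the same fluid thus have identical exponents. If the velocity moments stay bounded as the viscosity vanishes, a fixed three-component probe yields exactly $\min(\zeta_n,n/2)$, where $\zeta_n$ is the spatial exponent, even where the mean flow is curved or zero. A weaker form of this last result holds in vessels with rigid walls and no noise.

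## 1. Introduction

The theories of Kolmogorov (1941, 1962) assume that the small scales of turbulence forget the shape of the flow that feeds them. The usual test concerns the exponents of the structure functions, $\langle|\delta u_r|^n\rangle\sim r^{\zeta_n}$, where $\delta u_r$ is a velocity increment over a distance $r$. Jets and grid flows give consistent values, whereas hot wires in a closed von Kármán flow gave lower ones at high order (Arneodo et al. 1996; Belin et al. 1996). Saw et al. (2018) used particle image velocimetry at the centre of such a flow and found the open-flow values. Their measurement differs from that of Belin et al. both in position and in dispensing with Taylor's hypothesis, and they pointed to the second difference. The first is also disputed. Exponents that vary from place to place have been reported in wakes and channels (Gaudin et al. 1998; Toschi et al. 1999). Biferale & Procaccia (2005, §2.7) note that a true variation would be fatal to universality, and argue from the simulations of Arad et al. (1999) that it is only apparent. Later data have not settled the matter: hot-wire exponents in a shear layer appear to saturate near 2.2 (Gupta & Bewley 2026), below the value $\zeta_9=2.41$ of Saw et al.

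Little of this has been derived from the equations of motion. The signed third-order laws hold locally in inhomogeneous flows (Duchon & Robert 2000; Papathanasiou 2021). At other orders, universality is understood for passive scalars in model velocity fields (Falkovich et al. 2001). Taylor's hypothesis has been analysed in sweeping models (Tennekes 1975; L'vov et al. 1999; Wilczek et al. 2014). The rigorous results go in one direction only: spatial regularity implies temporal regularity (Isett 2013; Colombo et al. 2020; Chang 2026; see the survey of Drivas 2026).

Here we prove, with no closure or cascade hypothesis, that the exponents of a stationary inhomogeneous flow of the type described in §3 do not depend on position (Theorem 2). We also obtain the missing direction of Taylor's hypothesis, without assuming homogeneity or isotropy (Theorems 3 and 4). We know of no earlier proof of either statement. We do not compute the exponents, and we do not compare flows in separate vessels.

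## 2. Overview of methods

A stationary flow has felt its stirrers for an infinite time, and no estimate uniform in the Reynolds number is known for how quickly it would forget them. We avoid this difficulty by comparing the flow with a displaced copy of itself.

Suppose that, within one time unit, the whole fluid is accelerated, carried through a distance $\boldsymbol a$ and slowed down again. By extended Galilean invariance (Pope 2000, §2.9), its small scales are carried along unchanged. The displaced flow solves the original equations up to two forces: the uniform acceleration, and the mismatch between the displaced and the actual stirrers. Both act at large scales, and both have bounds independent of the viscosity. The background noise can therefore supply them, at a cost in probability that is the same at all Reynolds numbers. Such a cost is too small to alter a power law.

The infinitesimal form of this symmetry gives the Ward identities of the field theory of homogeneous turbulence (see Canet et al. 2015). Combining Girsanov's theorem with Hölder's inequality is the method behind the shift Harnack inequalities of Wang (2014). Deforming a state along a symmetry at bounded cost is familiar from statistical mechanics (Pfister 1981). Our contribution is to choose a deformation that leaves no contribution from the nonlinear and viscous terms, and to apply it to a stationary state whose symmetry is broken by the forcing.

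## 3. Model flow field

The velocity $\boldsymbol u$ is solenoidal and $2\pi$-periodic, and obeys

$$
\mathrm d\boldsymbol u+\big[\Pi\,\nabla\!\cdot(\boldsymbol u\otimes\boldsymbol u)-\nu\Delta\boldsymbol u+\gamma\bar{\boldsymbol u}-\boldsymbol f\big]\,\mathrm dt=\Sigma\,\mathrm d\boldsymbol B . \tag{3.1}
$$

Here $\Pi$ is the Leray projector, $\bar{\boldsymbol u}$ is the volume-averaged (bulk) velocity, and $\gamma>0$ regulates the flow rate. The process $\boldsymbol B$ is a cylindrical Wiener process on solenoidal fields. The operator $\Sigma$ multiplies the Fourier mode $\boldsymbol k$ by $\sigma_{\boldsymbol k}=\sigma_{-\boldsymbol k}\ge0$.

The solenoidal force $\boldsymbol f$ represents the stirrers. It is either a fixed field or, to allow for feedback, a Lipschitz function of finitely many Fourier coefficients of $\boldsymbol u$. We assume

$$
\sigma_0>0,\qquad \sum_{\boldsymbol k}\sigma_{\boldsymbol k}^2<\infty,\qquad \|\boldsymbol f\|_*\le F,\qquad\text{where}\quad \|\boldsymbol g\|_*^2=\sum_{\boldsymbol k}\frac{|\hat{\boldsymbol g}_{\boldsymbol k}|^2}{\sigma_{\boldsymbol k}^2}, \tag{3.2}
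$$

with $0/0=0$. The noise must thus act on the bulk velocity and on the stirred modes, but it may be as weak as we like. The norm $\|\cdot\|_*$ is invariant under translations.

One example is the Taylor–Green force $(\sin x_1\cos x_2\cos x_3,\,-\cos x_1\sin x_2\cos x_3,\,0)$, the usual periodic model of the von Kármán flow, with noise on the modes $|\boldsymbol k|^2\le3$. If instead $\sigma_{\boldsymbol k}=\sigma(1+|\boldsymbol k|)^{-10}$, every smooth force is admissible. One can then place counter-rotating stirrers, a jet source and an array of drag forces in different parts of the box. These flows are not homogeneous: for a fixed non-uniform force, the average of (3.1) requires the mean velocity or the Reynolds stress to vary in space.

Let $P_K$ project on the modes with $\max_i|k_i|\le K$. By a *stationary flow* we mean either of the following:

- a stationary solution of the Galerkin truncation of (3.1) by $P_K$, for any $K$;
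- a stationary martingale solution of (3.1) that is a limit in law of such solutions as $K\to\infty$, in $C(\mathbb R;H^{-s})$ with $s$ large.

The energy balance bounds $\langle\|\boldsymbol u\|_{H^1}^2\rangle$ uniformly in $K$, and such limits exist by the compactness argument of Flandoli & Gątarek (1995). We assume neither regularity nor uniqueness for (3.1), nor ergodicity.

Throughout, we consider a family of stationary flows with $\nu\to0$ and with $\gamma$, $\Sigma$ and $F$ fixed. Constants $C$ never depend on $\nu$, $K$ or the scale $r$.

## 4. Results

### 4.1. Velocity increments and structure functions

An *observable* is a measurable function $G\ge0$ of the flow, and $\|G\|_n=\langle G^n\rangle^{1/n}$. We write $\boldsymbol u_\ell$ for the velocity smoothed by a standard mollifier of radius $\ell$. Point values are defined as the limit of $\boldsymbol u_{1/j}$ as $j\to\infty$, and $\delta_{\boldsymbol h}\boldsymbol u(\boldsymbol x)=\boldsymbol u(\boldsymbol x+\boldsymbol h)-\boldsymbol u(\boldsymbol x)$.

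We fix a lower end $\eta(\nu)$ of the scaling range, with $\eta\ge\nu$ and $\eta\to0$. A multiple of the Kolmogorov scale $\nu^{3/4}$ is one choice. The exponent of a quantity $Q\ge0$ is

$$
\operatorname{ord}Q=\sup\{\zeta:\ \text{for some }C,\ Q(r)\le Cr^{\zeta}\ \text{for all }\nu\text{ and all }\eta\le r\le1\}. \tag{4.1}
$$

This is the usual exponent when $Q$ obeys a power law, but no power law is presupposed.

**Lemma 1.** *Let $M_n(r)=\|G_r\|_n$, or a supremum of such norms over a parameter. Suppose that $\operatorname{ord}M_{m_0}>-\infty$ for some $m_0>n$. Then $\operatorname{ord}M_m\to\operatorname{ord}M_n$ as $m\downarrow n$. In particular, if $Q\le C_mM_m$ for every $m>n$, then $\operatorname{ord}Q\ge\operatorname{ord}M_n$.*

*Proof.* For $n<m<m_0$, Hölder's inequality gives $M_n\le M_m\le M_n^{1-\theta}M_{m_0}^{\theta}$, where $1/m=(1-\theta)/n+\theta/m_0$. Take exponents and let $\theta\to0$. ∎

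### 4.2. Determination of the cost of a Galilean transformation

Let $\boldsymbol X(t)$ be a $C^1$, piecewise $C^2$ path that vanishes for $t\le t_0$, and put

$$
\boldsymbol u^X(\boldsymbol x,t)=\boldsymbol u(\boldsymbol x-\boldsymbol X(t),t)+\dot{\boldsymbol X}(t).
$$

**Theorem 1.** *For $t_1>t_0$, let*

$$
\kappa=\frac1{\sigma_0}\Big(\int_{t_0}^{t_1}|\ddot{\boldsymbol X}+\gamma\dot{\boldsymbol X}|^2\,\mathrm dt\Big)^{1/2}+2F\sqrt{t_1-t_0}. \tag{4.2}
$$

*For every stationary flow, every observable $G$ depending only on times $t\le t_1$, and all $0<n<m$,*

$$
\|G(\boldsymbol u^X)\|_n\le\exp\Big[\frac{\kappa^2}{2(m-n)}\Big]\,\|G(\boldsymbol u)\|_m. \tag{4.3}
$$

*If $\boldsymbol f$ is a fixed field, the last term of (4.2) may be replaced by $\|\nabla\boldsymbol f\|_*\big(\int_{t_0}^{t_1}|\boldsymbol X|^2\mathrm dt\big)^{1/2}$.*

*Proof.* We first take $K$ finite. Let $\boldsymbol v=\boldsymbol u^X$, and let $R_t$ denote translation by $\boldsymbol X(t)$. This operator is orthogonal on the truncated space and commutes with $\Pi$, $P_K$, $\Delta$ and $\Sigma$. Hence $\boldsymbol B'=\int R_t\,\mathrm d(P_K\boldsymbol B)$ is a standard Wiener process on that space. We have $\bar{\boldsymbol v}=\bar{\boldsymbol u}+\dot{\boldsymbol X}$ and

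$$
\mathrm d\boldsymbol v=R_t\,\mathrm d\boldsymbol u+\big(\ddot{\boldsymbol X}-\dot{\boldsymbol X}\cdot\nabla\boldsymbol v\big)\,\mathrm dt,
$$

$$
P_K\Pi(\boldsymbol v\cdot\nabla\boldsymbol v)=R_tP_K\Pi(\boldsymbol u\cdot\nabla\boldsymbol u)+\dot{\boldsymbol X}\cdot\nabla\boldsymbol v .
$$

The terms $\dot{\boldsymbol X}\cdot\nabla\boldsymbol v$ cancel, and we are left with

$$
\mathrm d\boldsymbol v+\big[P_K\Pi(\boldsymbol v\cdot\nabla\boldsymbol v)-\nu\Delta\boldsymbol v+\gamma\bar{\boldsymbol v}-P_K\boldsymbol f(\boldsymbol v)\big]\mathrm dt=\boldsymbol g\,\mathrm dt+\Sigma\,\mathrm d\boldsymbol B', \tag{4.4}
$$

$$
\boldsymbol g=\ddot{\boldsymbol X}+\gamma\dot{\boldsymbol X}+P_K\big[R_t\boldsymbol f(\boldsymbol u)-\boldsymbol f(\boldsymbol v)\big].
$$

By (3.2), $\boldsymbol g=\Sigma\boldsymbol b$ for an adapted process $\boldsymbol b$ whose Euclidean norm satisfies

$$
|\boldsymbol b|=\|\boldsymbol g\|_*\le|\ddot{\boldsymbol X}+\gamma\dot{\boldsymbol X}|/\sigma_0+2F .
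$$

For a fixed force, $2F$ can be replaced by $|\boldsymbol X|\,\|\nabla\boldsymbol f\|_*$, because $|\mathrm e^{-\mathrm i\boldsymbol k\cdot\boldsymbol X}-1|\le|\boldsymbol k||\boldsymbol X|$. In both cases $\int_{t_0}^{t_1}|\boldsymbol b|^2\mathrm dt\le\kappa^2$ in every realisation.

Let $\boldsymbol B''=\boldsymbol B'+\int_{t_0}^t\boldsymbol b\,\mathrm ds$ and

$$
Z=\exp\Big(\int_{t_0}^{t_1}\boldsymbol b\cdot\mathrm d\boldsymbol B''-\frac12\int_{t_0}^{t_1}|\boldsymbol b|^2\mathrm dt\Big).
$$

Novikov's condition holds, so Girsanov's theorem applies to the probability $\mathbb Q$ with density $Z^{-1}$. Under $\mathbb Q$, the law of the history up to $t_0$ is unchanged, and $\boldsymbol B''$ has Wiener increments on $[t_0,t_1]$ independent of that history.

Now $\boldsymbol v=\boldsymbol u$ for $t\le t_0$, and (4.4) is the original truncated equation driven by $\boldsymbol B''$. This finite-dimensional equation has unique solutions. Therefore, up to time $t_1$, the law of $\boldsymbol v$ under $\mathbb Q$ is the original law of $\boldsymbol u$. With $q=m/(m-n)$, Hölder's inequality gives

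$$
\langle G(\boldsymbol v)^n\rangle=\mathbb E_{\mathbb Q}\big[Z\,G(\boldsymbol v)^n\big]\le\big(\mathbb E_{\mathbb Q}Z^q\big)^{1/q}\,\langle G(\boldsymbol u)^m\rangle^{n/m}.
$$

The variable $Z^q$ is the exponential martingale of $q\boldsymbol b$, multiplied by $\exp[\tfrac12q(q-1)\int|\boldsymbol b|^2\mathrm dt]$. Thus $(\mathbb E_{\mathbb Q}Z^q)^{1/q}\le\exp[\tfrac12(q-1)\kappa^2]$. Since $q-1=n/(m-n)$, taking the $n$th root gives (4.3).

Finally, $\kappa$ does not depend on $K$, and $\boldsymbol u\mapsto\boldsymbol u^X$ is continuous on $C(\mathbb R;H^{-s})$. So (4.3) passes to the limit $K\to\infty$ for bounded continuous $G$. A bounded measurable $G$ is a limit of uniformly bounded continuous ones, almost everywhere for the sum of the laws of $\boldsymbol u$ and $\boldsymbol u^X$. Dominated convergence extends (4.3) to such $G$, and monotone convergence extends it to all $G\ge0$. ∎

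We need only one family of paths, with $t_0=-1$:

$$
\boldsymbol X=(1+t)^2\big[(1-2t)\boldsymbol a+t\boldsymbol w\big]\quad(-1\le t\le0),\qquad \boldsymbol X=\boldsymbol a+t\boldsymbol w\quad(t\ge0).
$$

For $t_1\le1$, direct integration bounds the first term of (4.2) by $(4+2\gamma)(|\boldsymbol a|+|\boldsymbol w|)/\sigma_0$. Every translation of the box has $|\boldsymbol a|\le\pi\sqrt3$. Hence, for all $\boldsymbol a$, all $|\boldsymbol w|\le1$ and all observables on $0\le t\le1$,

$$
\big\|G\big(\boldsymbol u(\cdot-\boldsymbol a-t\boldsymbol w,t)+\boldsymbol w\big)\big\|_n\le A_{nm}\|G(\boldsymbol u)\|_m, \tag{4.5}
$$

$$
A_{nm}=\exp\Big[\frac{\kappa_0^2}{2(m-n)}\Big],\qquad \kappa_0=\frac{7(4+2\gamma)}{\sigma_0}+3F .
$$

In particular, point values make sense even for weak solutions. By Lebesgue's and Fubini's theorems, $\boldsymbol u_{1/j}(\boldsymbol x,t)$ converges almost surely at some $\boldsymbol x$. Applying (4.5) to the indicator of non-convergence shows that it does so at every given $\boldsymbol x$.

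### 4.3. Determination of scaling exponents: independence of position

Let $G_r$ be any family of observables on $0\le t\le1$, and let $G_r(\boldsymbol x)$ be the same measurement made around the point $\boldsymbol x$. It may be the modulus of a longitudinal, transverse or temporal increment, an increment smoothed over an interrogation window, or the dissipation averaged over a ball of radius $r$. Put

$$
S_n(\boldsymbol x,r)=\langle G_r(\boldsymbol x)^n\rangle,\qquad \Phi_n=S_{2n}/S_n^2 .
$$

**Theorem 2.** *Let $n>0$.*

*(i) Suppose that at one point some moment $S_m$ with $m>n$ is bounded by a power of $r$, possibly a negative one, uniformly in $\nu$. Then $\operatorname{ord}S_n(\boldsymbol x,\cdot)$ is the same at every point $\boldsymbol x$. It equals the exponent of the average of $S_n$ over any line, plane or volume.*

*(ii) At every viscosity and scale, and for all $\boldsymbol x,\boldsymbol y$ with $0<S_{2n}(\boldsymbol x,r)<\infty$,*

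$$
\frac{S_n(\boldsymbol y,r)}{S_n(\boldsymbol x,r)}\le\exp\Big[\kappa_0\sqrt{2\ln\Phi_n(\boldsymbol x,r)}+\frac{\kappa_0^2}{2}\Big]. \tag{4.6}
$$

*(iii) If an event has probability $P_{\boldsymbol x}>0$ around $\boldsymbol x$ and probability $P_{\boldsymbol y}$ around $\boldsymbol y$, then*

$$
\Big|\sqrt{-2\ln P_{\boldsymbol x}}-\sqrt{-2\ln P_{\boldsymbol y}}\Big|\le\kappa_0. \tag{4.7}
$$

*For a fixed force and single-time measurements, $\kappa_0$ may be replaced in (ii) and (iii) by $\kappa_1|\boldsymbol x-\boldsymbol y|$, where $\kappa_1=(4+2\gamma)/\sigma_0+\|\nabla\boldsymbol f\|_*$.*

*Proof.* Inequality (4.5) with $\boldsymbol a=\boldsymbol x-\boldsymbol y$ and $\boldsymbol w=0$ reads

$$
\|G_r(\boldsymbol y)\|_n\le A_{nm}\|G_r(\boldsymbol x)\|_m\qquad\text{for all }\boldsymbol x,\boldsymbol y\text{ and }0<n<m. \tag{4.8}
$$

We may average its $n$th power over $\boldsymbol y$, and then the $m$th power of the resulting norm inequality over $\boldsymbol x$. So (4.8) also holds with either point replaced by a spatial average.

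By (4.8), the hypothesis of (i) holds at every point and for every average, after slightly reducing $m$. Lemma 1 and (4.8) then show that any one of these exponents is at least as large as any other. This proves (i).

Next put $m=n/(1-\theta)$ with $0<\theta<1$. Then (4.8) becomes

$$
S_n(\boldsymbol y)\le\exp\Big[\frac{(1-\theta)\kappa_0^2}{2\theta}\Big]\,S_m(\boldsymbol x)^{1-\theta}. \tag{4.9}
$$

For $\theta\le1/2$, Hölder's inequality gives $S_m^{1-\theta}\le S_n\Phi_n^{\theta}$. Choose $1/\theta=2+\sqrt{2\ln\Phi_n}/\kappa_0$. Then

$$
\theta\ln\Phi_n\le\kappa_0\sqrt{\tfrac12\ln\Phi_n},\qquad \frac{(1-\theta)\kappa_0^2}{2\theta}=\frac{\kappa_0^2}2+\kappa_0\sqrt{\tfrac12\ln\Phi_n},
$$

which proves (ii).

For (iii), let $\lambda=\sqrt{-2\ln P_{\boldsymbol x}}$. If $\lambda>\kappa_0$, apply (4.9) to the indicator of the event with $\theta=\kappa_0/\lambda$. This gives $-2\ln P_{\boldsymbol y}\ge(\lambda-\kappa_0)^2$. Hence $\sqrt{-2\ln P_{\boldsymbol y}}\ge\lambda-\kappa_0$ in all cases. Since $P_{\boldsymbol y}>0$ by (4.8), the two points can be exchanged.

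The last assertion follows from the last sentence of Theorem 1 with $t_1=0$, since $|\boldsymbol X|\le|\boldsymbol a|$. ∎

Part (i) says that a swirling cell, a jet and a grid wake in the same box have the same exponents. Their ratios $\zeta_n/\zeta_3$, as used in extended self-similarity, then agree too. By (iii), an event of probability $r^{c+o(1)}$ at one point has probability $r^{c+o(1)}$ at every point, so the multifractal spectrum is also independent of position.

Part (ii) gives a quantitative form of local homogeneity. Suppose that the force is fixed, $\kappa_1$ is finite and the flatness $\Phi_n$ grows at most as a power of $1/r$. Then the ratio of the structure functions at $\boldsymbol x$ and $\boldsymbol y$ tends to one as $|\boldsymbol x-\boldsymbol y|\sqrt{\ln(2/r)}\to0$, uniformly in $\nu$.

Saw et al. also average over directions and subtract the mean flow. Neither step affects (i). Averaging over directions preserves (4.8), by Jensen's inequality. As for the mean, let $\delta$ be an increment or one of its components, and let $c=\langle\delta(\boldsymbol x)\rangle$. The volume average of $\delta(\boldsymbol y)$ vanishes, so (4.8) applied to $|\delta-c|$ gives $|c|\le A_{1n}\|\delta(\boldsymbol x)-c\|_n$ for $n>1$. Also $|c|\le\|\delta(\boldsymbol x)\|_n$. Centred and uncentred moments of order $n>1$ therefore agree up to constant factors.

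### 4.4. Temporal scaling exponents

For a unit vector $\boldsymbol e$, we define the full and longitudinal spatial exponents

$$
\zeta_n=\operatorname{ord}\sup_{|\boldsymbol h|\le r}\langle|\delta_{\boldsymbol h}\boldsymbol u(\boldsymbol x)|^n\rangle,\qquad \zeta_n^L(\boldsymbol e)=\operatorname{ord}\langle|\boldsymbol e\cdot\delta_{r\boldsymbol e}\boldsymbol u(\boldsymbol x)|^n\rangle .
$$

A fixed probe records $D_\tau\boldsymbol u(\boldsymbol x)=\boldsymbol u(\boldsymbol x,\tau)-\boldsymbol u(\boldsymbol x,0)$. Taylor's substitution $r=U\tau$ assigns to three-component and one-component probes the exponents

$$
\xi_n=\operatorname{ord}\langle|D_\tau\boldsymbol u(\boldsymbol x)|^n\rangle,\qquad \xi_n(\boldsymbol e)=\operatorname{ord}\langle|\boldsymbol e\cdot D_\tau\boldsymbol u(\boldsymbol x)|^n\rangle,
$$

with $\tau$ in place of $r$ in (4.1).

**Theorem 3.** *Let $n\ge1$.*

*(i) For every stationary flow, every $\boldsymbol x$, $m>n$ and $|\boldsymbol h|\le\tau\le1$,*

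$$
\|\boldsymbol e\cdot\delta_{\boldsymbol h}\boldsymbol u(\boldsymbol x)\|_n\le(1+A_{nm})\,\|\boldsymbol e\cdot D_\tau\boldsymbol u(\boldsymbol x)\|_m. \tag{4.10}
$$

*The same holds for the full vectors.*

*(ii) Suppose that at one point each moment of $|\boldsymbol u|$ is bounded uniformly in $\nu$. Then all four exponents are independent of position, and*

$$
\xi_n=\min(\zeta_n,n/2),\qquad \min(\zeta_n,n/2)\le\xi_n(\boldsymbol e)\le\zeta_n^L(\boldsymbol e). \tag{4.11}
$$

*Proof.* Apply (4.5) to $G=|\boldsymbol e\cdot D_\tau\boldsymbol u(\boldsymbol x)|$ with $\boldsymbol a=0$ and $\boldsymbol w=-\boldsymbol h/\tau$. The added velocity cancels in the difference, so

$$
\big\|\boldsymbol e\cdot[\boldsymbol u(\boldsymbol x+\boldsymbol h,\tau)-\boldsymbol u(\boldsymbol x,0)]\big\|_n\le A_{nm}\|G\|_m .
$$

Subtracting $D_\tau\boldsymbol u(\boldsymbol x)$ from the bracket leaves $\delta_{\boldsymbol h}\boldsymbol u(\boldsymbol x)$ at time $\tau$. The triangle inequality and stationarity give (4.10). The vector case is identical.

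Under the hypothesis of (ii), (4.8) bounds the velocity moments at all points. All exponents are then non-negative. By Lemma 1 and (4.8), they are independent of position and unchanged by volume averaging. Lemma 1 and part (i) give $\xi_n\le\zeta_n$ and $\xi_n(\boldsymbol e)\le\zeta_n^L(\boldsymbol e)$. Clearly $\xi_n\le\xi_n(\boldsymbol e)$.

Write $[\,\cdot\,]_n$ for the $L^n$ norm over both the ensemble and the box. The volume average of (3.1) shows that, for some $c>0$,

$$
[D_\tau\boldsymbol u]_n\ge\|D_\tau\bar{\boldsymbol u}\|_1\ge c\,\sigma_0\tau^{1/2}-C\tau .
$$

Hence $\xi_n\le n/2$.

It remains to prove $\xi_n\ge\min(\zeta_n,n/2)$. For this we adapt the known mollification argument (Isett 2013; Colombo et al. 2020). Let $1<n<m$, $1/q=1/n-1/m$ and $\omega_m(\ell)=\sup_{|\boldsymbol h|\le\ell}[\delta_{\boldsymbol h}\boldsymbol u]_m$. The mollifier has unit integral and its derivatives have zero integral. Therefore

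$$
[\boldsymbol u-\boldsymbol u_\ell]_n\le\omega_m,\qquad[\Delta\boldsymbol u_\ell]_n\le\frac{C\omega_m}{\ell^2},\qquad[\nabla(\boldsymbol u\otimes\boldsymbol u)_\ell]_n\le\frac{C[\boldsymbol u]_q\,\omega_m}{\ell}. \tag{4.12}
$$

The projector $\Pi$ and the cubic truncations $P_K$ are bounded on $L^n$, uniformly in $K$. By (3.2) and the Cauchy–Schwarz inequality, $\boldsymbol f$ is bounded. The noise increment at each point is Gaussian with variance at most $C\tau$. Integrating the mollified equation from $0$ to $\tau$ thus gives

$$
[D_\tau\boldsymbol u]_n\le C\Big(1+\frac\tau\ell+\frac{\nu\tau}{\ell^2}\Big)\omega_m(\ell)+C\tau^{1/2}.
$$

Take $\ell=\tau\ge\eta\ge\nu$. Then $[D_\tau\boldsymbol u]_n\le C\omega_m(\tau)+C\tau^{1/2}$, and this extends to $n=1$ by monotonicity of the norms. So $\xi_n/n\ge\min(\zeta_m/m,1/2)$. Letting $m\downarrow n$ and using Lemma 1 completes the proof. ∎

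The ceiling $n/2$ comes from the noise being white in time. Measured exponents lie well below it. In that range, Taylor's hypothesis gives the exact exponent of the full increment at any turbulence intensity and for any mean flow.

Under the hypothesis of (ii), $\zeta_n$ is the smaller of the direction-averaged longitudinal and transverse exponents. To see this, use a mollifier supported in $r\le|\boldsymbol h|\le2r$. Then $\omega_n(r)\le2[\boldsymbol u-\boldsymbol u_r]_n+r[\nabla\boldsymbol u_r]_n$, and both terms are bounded by a constant times the $L^n$ average of the increments over that shell (compare Drivas 2026, Lemma 2.1).

### 4.5. Vessels with rigid walls

Part of Theorem 3 survives without noise and in any geometry. Let $(\boldsymbol u,p)$ be a family of stationary weak solutions of the unforced Navier–Stokes equations in a ball around a point $\boldsymbol x$. Walls and impellers outside the ball are arbitrary, and we set $\boldsymbol u=0$ there for the purpose of forming increments.

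Let $[\,\cdot\,]_{n,\rho}$ be the $L^n$ norm over the ensemble and the ball $B_\rho$ of radius $\rho$ centred at $\boldsymbol x$. For a space-time vector $z=(\boldsymbol h,t)$, put

$$
\alpha_n(z)=\lim_{\rho\to0}\operatorname{ord}\sup_{|s|\le r}\big[\boldsymbol u(\cdot+s\boldsymbol h,st)-\boldsymbol u(\cdot,0)\big]_{n,\rho}^n .
$$

The local spatial exponent $\zeta_n(\boldsymbol x)$ is the least of $\alpha_n(\boldsymbol e_i,0)$ over the three coordinate directions. Probes near $\boldsymbol x$ moving at velocity $\boldsymbol w$ measure $\alpha_n(\boldsymbol w,1)$.

**Theorem 4.** *Suppose that each moment of $\boldsymbol u$ and $p$, averaged over the ball, is bounded uniformly in $\nu$. Let $n\ge1$ and $\zeta_n(\boldsymbol x)\le n$. Then $\alpha_n(\boldsymbol w,1)\ge\zeta_n(\boldsymbol x)$ for every $\boldsymbol w$, including $\boldsymbol w=0$. Equality holds for every $\boldsymbol w$ outside some plane.*

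*Proof.* We have $\alpha_n(\lambda z)=\alpha_n(z)$ for $\lambda\ne0$. The triangle inequality and stationarity, after doubling $\rho$, give

$$
\alpha_n(z+z')\ge\min\{\alpha_n(z),\alpha_n(z')\}. \tag{4.13}
$$

Hence $\{z:\alpha_n(z)>\zeta_n(\boldsymbol x)\}$ is a linear subspace of $\mathbb R^4$. It misses one of the vectors $(\boldsymbol e_i,0)$, so it meets $\{t=1\}$ in at most a plane. By (4.13), it remains to show that $\alpha_n(0,1)\ge\zeta_n(\boldsymbol x)$.

Let $\rho$ be small and $1<n<m$. Let $\chi$ be smooth, equal to 1 on $B_{2\rho}$ and supported in $B_{3\rho}$. Write

$$
p=\mathcal R_i\mathcal R_j(\chi u_iu_j)+p',
$$

where $\mathcal R_i$ are the Riesz transforms. Define $\omega_m$ as before, using the ball $B_{4\rho}$.

For $\ell\le\rho/2$, the $L^n$ boundedness of the Riesz transforms and the argument for (4.12) bound the mollified gradient of the first term by $C(1+\omega_m(\ell)/\ell)$. The remainder $p'$ is harmonic in $B_{2\rho}$ and has bounded moments there, so $[\nabla p'_\ell]_{n,\rho}\le C$. Integrating the mollified equation with $\ell=r$, and using (4.12) for the other terms, gives

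$$
[D_\tau\boldsymbol u]_{n,\rho}\le C\big(\omega_m(r)+r\big)\qquad\text{for }|\tau|\le r,\quad \eta\le r\le\rho/2 .
$$

This again extends to $n=1$. Let $m\downarrow n$ by Lemma 1, split each $\boldsymbol h$ into its three coordinate steps, and let $\rho\to0$. We obtain $\alpha_n(0,1)\ge\min\{\zeta_n(\boldsymbol x),n\}=\zeta_n(\boldsymbol x)$. ∎

## 5. Discussions

*Comparison with measurements.* Idealise a hot wire as recording one velocity component. By (4.11), Taylor's hypothesis can then only lower the longitudinal exponent. Below the ceiling $n/2$, it can do so only if some other spatial increment really has a smaller exponent. Neither the position of the probe nor the curvature of the mean flow can produce an asymptotic deficit on its own. Table 1 shows that the published von Kármán values have the ordering suggested by (4.11). They come from two different devices at finite Reynolds numbers, so this is a consistency check and does not establish the cause of the discrepancy.

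| $n$ | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|
| Transverse (Saw et al.) | 1.24 | 1.43 | 1.59 | 1.72 | 1.81 | 1.88 |
| Hot wire (Belin et al.) | 1.26 | 1.50 | 1.71 | 1.90 | 2.08 | 2.19 |
| Longitudinal (Saw et al.) | 1.29 | 1.55 | 1.80 | 2.02 | 2.23 | 2.41 |

Table 1. Published exponents in von Kármán flows. The values of Saw et al. are those obtained by extended self-similarity.

*Rate of convergence.* If the flatness grows as a power of $1/r$, then by (4.6) the mean logarithmic slopes of $S_n$ between $r$ and 1 differ from point to point by $O\big((\ln(1/r))^{-1/2}\big)$. The constant $\kappa_0$ is inversely proportional to the noise amplitude. For weak noise, the bound therefore does not constrain slopes fitted over one or two decades. The proof also allows the common exponent to be imposed by rare episodes that carry fluid from the most intermittent region to the probe.

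*Role of the noise.* The noise cannot simply be omitted. Take the steady shear flow $(U(x_2),0,0)$, where $U$ is $|\sin x_2|^{1/3}$ mollified at scale $\eta=1/\ln(1/\nu)$. It is maintained by the force $(-\nu U'',0,0)$, which tends to zero with all its derivatives. Its full exponent is $n/3$ at $x_2=0$ and $n$ at $x_2=\pi/4$, and its temporal increments vanish. The conclusions of Theorems 2 and 3 both fail. We do not know whether they hold with noise that leaves the bulk velocity untouched.

*Separate experiments.* Theorem 2 compares geometries that share one body of fluid. It follows that, in this setting, if the exponents of a flow are determined by its own stirrers, then they are the same for all stirrers, since any two can be run side by side. Without that premise, equality between separate experiments remains open. So does position independence in the presence of no-slip walls.

## 6. Conclusion

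We have shown that translations and Galilean boosts change the statistics of a stationary, inhomogeneously stirred Navier–Stokes flow by an amount controlled uniformly in the Reynolds number. This requires a periodic box and an arbitrarily weak homogeneous noise on the bulk velocity and the stirred modes. The exponents of all orders, and the multifractal spectrum, are then the same in swirling, jet-like and wake-like regions. With bounded velocity moments, Taylor's hypothesis reproduces the exponents of the full increment below the ceiling $n/2$, whatever the mean flow. The independence of flow geometry that Saw et al. inferred from measurements up to ninth order is thus a theorem at all orders within such a flow.

## References

Arad, I., Biferale, L., Mazzitelli, I. & Procaccia, I. (1999). Disentangling scaling properties in anisotropic and inhomogeneous turbulence. *Phys. Rev. Lett.* 82, 5040.

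Arneodo, A. et al. (1996). Structure functions in turbulence, in various flow configurations, at Reynolds number between 30 and 5000, using extended self-similarity. *Europhys. Lett.* 34, 411.

Belin, F., Tabeling, P. & Willaime, H. (1996). Exponents of the structure functions in a low temperature helium experiment. *Physica D* 93, 52.

Biferale, L. & Procaccia, I. (2005). Anisotropy in turbulent flows and in turbulent transport. *Phys. Rep.* 414, 43.

Canet, L., Delamotte, B. & Wschebor, N. (2015). Fully developed isotropic turbulence: symmetries and exact identities. *Phys. Rev. E* 91, 053004.

Chang, M.-Y. (2026). A Hölder estimate for the trajectories of the Navier–Stokes equations. arXiv:2605.22006.

Colombo, M., De Rosa, L. & Forcella, L. (2020). Regularity results for rough solutions of the incompressible Euler equations via interpolation methods. *Nonlinearity* 33, 4818.

Drivas, T. D. (2026). Mathematical theorems on turbulence. arXiv:2601.09619.

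Duchon, J. & Robert, R. (2000). Inertial energy dissipation for weak solutions of incompressible Euler and Navier–Stokes equations. *Nonlinearity* 13, 249.

Falkovich, G., Gawędzki, K. & Vergassola, M. (2001). Particles and fields in fluid turbulence. *Rev. Mod. Phys.* 73, 913.

Flandoli, F. & Gątarek, D. (1995). Martingale and stationary solutions for stochastic Navier–Stokes equations. *Probab. Theory Relat. Fields* 102, 367.

Gaudin, E., Protas, B., Goujon-Durand, S., Wojciechowski, J. & Wesfreid, J. E. (1998). Spatial properties of velocity structure functions in turbulent wake flows. *Phys. Rev. E* 57, R9.

Gupta, D. & Bewley, G. P. (2026). Experimental evidence for longitudinal scaling exponent saturation in shear turbulence. arXiv:2605.01867.

Isett, P. (2013). Regularity in time along the coarse scale flow for the incompressible Euler equations. arXiv:1307.0565.

Kolmogorov, A. N. (1941). The local structure of turbulence in incompressible viscous fluid for very large Reynolds numbers. *Dokl. Akad. Nauk SSSR* 30, 301.

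Kolmogorov, A. N. (1962). A refinement of previous hypotheses concerning the local structure of turbulence in a viscous incompressible fluid at high Reynolds number. *J. Fluid Mech.* 13, 82.

L'vov, V. S., Pomyalov, A. & Procaccia, I. (1999). Temporal surrogates of spatial turbulent statistics: the Taylor hypothesis revisited. *Phys. Rev. E* 60, 4175.

Papathanasiou, S. (2021). Sufficient conditions for local scaling laws for stationary martingale solutions to the 3D Navier–Stokes equations. *Nonlinearity* 34, 2937.

Pfister, C.-E. (1981). On the symmetry of the Gibbs states in two dimensional lattice systems. *Commun. Math. Phys.* 79, 181.

Pope, S. B. (2000). *Turbulent Flows.* Cambridge University Press.

Saw, E.-W., Debue, P., Kuzzay, D., Daviaud, F. & Dubrulle, B. (2018). On the universality of anomalous scaling exponents of structure functions in turbulent flows. *J. Fluid Mech.* 837, 657; arXiv:1706.00930.

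Tennekes, H. (1975). Eulerian and Lagrangian time microscales in isotropic turbulence. *J. Fluid Mech.* 67, 561.

Toschi, F., Amati, G., Succi, S., Benzi, R. & Piva, R. (1999). Intermittency and structure functions in channel flow turbulence. *Phys. Rev. Lett.* 82, 5044.

Wang, F.-Y. (2014). Integration by parts formula and shift Harnack inequality for stochastic equations. *Ann. Probab.* 42, 994.

Wilczek, M., Xu, H. & Narita, Y. (2014). A note on Taylor's hypothesis under large-scale flow variation. *Nonlin. Processes Geophys.* 21, 645.
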